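\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\uFtwo}{\underline{\mathbb F}_2}
\newcommand{\uR}{\underline R}
\newcommand{\upi}{\underline\pi}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
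\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}

\title[Anderson-dualizing groups]{On Anderson-dualizing groups:\\ an elementary proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the classification, due to Kong, Krause, Liu, Shi, and Xu, of the finite groups for which $H\uZ$ or $H\uFtwo$ is a representation suspension of its Anderson dual. We also recover their description of all dualizing shifts and all periods. Counting elements replaces the classification theorems of Walter and Gorenstein--Walter, a connectivity argument replaces the splitting and Picard group theorems, and one character formula supplies a shift for every group that has one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classification theorems}

The universal coefficient theorems of ordinary cohomology express the fact that the Anderson duals of $H\Z$ and $H\Ftwo$ are $H\Z$ and $\Sigma^{-1}H\Ftwo$. When a finite group $G$ acts, the Anderson duality functor $I_\Z^G$ exchanges restrictions with transfers, so it need not preserve constant Mackey functors. One can try to compensate with a representation sphere.

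\begin{quest}\label{q:main}
Given $G$, which $V\in RO(G)$, if any, satisfy
\[
I_\Z^G(H\uZ)\wedge S^V\simeq H\uZ,
\qquad\text{respectively}\qquad
I_\Z^G(H\uFtwo)\wedge S^V\simeq H\uFtwo\,?
\]
\end{quest}

Kong, Krause, Liu, Shi, and Xu answered this question in \cite{KKLSX}. Following them, we call the pair $(G,V)$ and the group $G$ \emph{Anderson-dualizing} in the first case and \emph{$H\uFtwo$-Anderson-dualizing} in the second. The four theorems below are theirs. The purpose of this paper is to prove them from textbook results.

Throughout, $D_{2r}$ is the dihedral group of order $2r$, and the \emph{four-group} $D_4=C_2\times C_2$ counts as dihedral. The normal factor of $A\ltimes B$ is $B$, and $|V|$ is the virtual dimension of $V$.

\begin{df}
Let $p$ be a prime.
\begin{enumerate}
\item $G$ satisfies the \emph{Sylow condition} at $p$ if its Sylow $p$-subgroups are cyclic, or if $p=2$ and they are dihedral.
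\item $G$ satisfies the \emph{normalizer condition} at $p$ if an element that normalizes a cyclic $p$-subgroup always centralizes it or inverts it.
\end{enumerate}
We call $G$ \emph{admissible} if both conditions hold at all primes.
\end{df}

\begin{thmx}[Local criterion]\label{thm:A}
A finite group is Anderson-dualizing exactly when it is admissible. It is $H\uFtwo$-Anderson-dualizing exactly when it satisfies the Sylow condition at $2$.
\end{thmx}

The main theorem lists the groups of the first kind. For $n\geq1$, let $D_{2\cdot3^n}$ act on a four-group $E$ through its quotient $D_6\cong\Aut(E)$, and put
\[
O_{3^n}=D_{2\cdot 3^n}\ltimes E,\qquad T_{3^n}=C_{3^n}\ltimes E\leq O_{3^n}.
\]

\begin{thmx}[The list of groups]\label{thm:B}
The Anderson-dualizing groups are precisely the semidirect products $K\ltimes C_m$ such that
\begin{enumerate}
\item $K$ is a cyclic $2$-group \textup{(}possibly trivial\textup{)}, a dihedral $2$-group, $T_{3^n}$, $O_{3^n}$, or $A_5$;
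\item $m$ is prime to $2|K|$;
\item the image of $K$ in $\Aut(C_m)$ has exponent at most $2$.
\end{enumerate}
\end{thmx}

For $V\in RO(G)$, the \emph{dimension condition} at $p$ is
\begin{equation}\label{eq:dim}
|V|=0\quad\text{and}\quad |V^C|=-2\ \text{ for all cyclic $p$-subgroups } C\neq e.
\end{equation}

\begin{thmx}[Shifts]\label{thm:C}
A pair $(G,V)$ is Anderson-dualizing exactly when $V$ satisfies the dimension condition at all primes. It is $H\uFtwo$-Anderson-dualizing exactly when $V-1$ satisfies the dimension condition at $2$.
\end{thmx}

We treat the two coefficient rings together.

\begin{notation}
Let $R$ be $\Z$ or $\Ftwo$, and let $\Pi$ be the set of primes that are not invertible in $R$. Thus $\Pi$ consists of all primes, or of $2$ alone. Let $\cF$ be the family of $p$-subgroups of $G$ with $p\in\Pi$, including $e$. A \emph{period} is a class $U\in RO(G)$ with $H\uR\wedge S^U\simeq H\uR$. The periods form a subgroup $\Lambda_G(H\uR)$.
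\end{notation}

\begin{thmx}[Periods]\label{thm:D}
A class $U\in RO(G)$ is a period exactly when $|U^C|=0$ for all cyclic $C\in\cF$. The group $RO(G)/\Lambda_G(H\uR)$ is free abelian, of rank equal to the number of conjugacy classes of such $C$.
\end{thmx}

\subsection{Comparison with earlier work}

The proof of Theorem~\ref{thm:B} in \cite{KKLSX} rests on the classifications of finite groups with abelian \cite{Wal69} and with dihedral \cite{GW65} Sylow $2$-subgroups. One could appeal instead to Suzuki's work on groups whose odd Sylow subgroups are cyclic \cite{Suz55}, but that is itself a substantial character-theoretic classification. We use none of these. From group theory we need Sylow theory, Frobenius's normal complement theorem, the abelian case of the Schur--Zassenhaus theorem, and $\Aut(A_5)\cong S_5$.

The main point is Lemma~\ref{lem:four}: in a simple admissible group, no element of odd prime order centralizes a four-group. Otherwise three disjoint subsets would fill at least $\frac38+\frac13+\frac25>1$ of the group. It follows that the maximal cyclic subgroups partition the group, and the equation familiar from Klein's treatment of finite rotation groups gives order $60$. The closest precedent for this approach is Allcock's classification of spherical space form groups \cite{All}, which identifies the binary icosahedral group by transfer and a count of maximal cyclic subgroups.

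For Theorems~\ref{thm:A}, \ref{thm:C}, and \ref{thm:D}, the paper \cite{KKLSX} uses Liu's splitting theorem \cite{Liu23}, a theorem of Angeltveit on invertible spectra \cite{Ang}, Bauer's realization theorem \cite{Bau89}, and a list of minimal $p$-groups from \cite{BSW17}. It also constructs shifts for the five families separately. We replace all of this by isotropy separation and the real form of Brauer's induction theorem. A few short computations are taken over from \cite{KKLSX}. They are credited and proved where they occur.

\subsection{Outline of Paper}

Section~\ref{sec:background} collects the facts we need about $G$-spectra. In Section~\ref{sec:periods}, we prove Theorem~\ref{thm:D}. In Section~\ref{sec:dimension}, we decide when the dimension condition has a solution, and in Section~\ref{sec:shifts} we deduce Theorems~\ref{thm:C} and~\ref{thm:A}. The rest is group theory. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:B} to a statement about the quotient by the odd core, and Section~\ref{sec:counting} proves that statement.

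\section{Anderson duality and geometric fixed points}\label{sec:background}

In this section, we restate Question~\ref{q:main} in terms of Mackey functors and recall how connectivity is detected.

\subsection{Anderson duality}

The Anderson dual of a $G$-spectrum $X$ comes with short exact sequences of Mackey functors
\[
0\to\Ext^1_\Z(\upi_{-n-1}X,\Z)\to\upi_nI_\Z^G(X)\to\Hom_\Z(\upi_{-n}X,\Z)\to0,
\]
where $\Hom$ and $\Ext$ are taken at each orbit; see \cite[Section~4]{HMZ}. Let $\uR^*$ be the Mackey functor with all values $R$, whose transfers and conjugations are identities and whose restrictions multiply by the index. The sequences give $I_\Z^G(H\uZ)\simeq H\uZ^*$ and $I_\Z^G(H\uFtwo)\simeq\Sigma^{-1}H\uFtwo^*$. Put
\[
\cS_G(R)=\{V\in RO(G)\mid H\uR\wedge S^{-V}\simeq H\uR^*\}.
\]
Then the two sets sought in Question~\ref{q:main} are $\cS_G(\Z)$ and $1+\cS_G(\Ftwo)$. Before \cite{KKLSX}, elements of these sets had been found by Ricka for $C_2$ \cite{Ric16} and by Zeng for cyclic $p$-groups \cite{Zen}, among others.

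\subsection{Standard facts}

We use the following properties of $H\uR$-modules.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} If $Y$ is a connective $H\uR$-module, then $[\Sigma^nY,H\uR]_{H\uR}=0$ for $n>0$, and
\[
[Y,H\uR]_{H\uR}=\Hom(\upi_0Y,\uR)=\Hom_G(\pi_0^eY,R).
\]
The last equality holds because $\uR$ is the fixed point Mackey functor of the trivial module $R$, and the fixed point construction is right adjoint to evaluation at $G/e$.
\item\label{F2} The homotopy Mackey functors of an $H\uR$-module $X$ take values in $R$-modules and satisfy $\tr_L^K\res_L^K=[K:L]$.
\item\label{F3} Suppose in addition that $\upi_nX=0$ for $n\neq0$ and that $\pi_0^eX\cong R$ with trivial action. If every $\res_e^K$ is bijective, then $X\simeq H\uR$. If every $\tr_e^K$ is bijective, then $X\simeq H\uR^*$.
\end{enumerate}
For \ref{F3}, use the given bijections to identify all values of $\upi_0X$ with $R$. The maps in one direction become identities, and \ref{F2} determines those in the other direction.

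The group $G$ acts on $\pi^e_*(H\uR\wedge S^{U})$ through the determinant of $U$, whose value at $g$ is $(-1)^{|U|-|U^{\gen g}|}$. A homomorphism $G\to\{\pm1\}$ is determined by its values on $2$-elements. Hence:
\begin{enumerate}[label=\textup{(F\arabic*)},start=4]
\item\label{F4} If $|U|-|U^C|$ is even for all cyclic $2$-subgroups $C$, this action is trivial.
\end{enumerate}

Recall also that the geometric fixed point functor $\Phi^H$ is symmetric monoidal and sends $S^U$ to $S^{|U^H|}$. The next lemma is well known.

\begin{lem}\label{lem:geo}\leavevmode
\begin{enumerate}
\item A $G$-spectrum $X$ is connective if and only if $\Phi^HX$ is connective for all $H\leq G$.
\item If $H\in\cF$, then $\pi_0\Phi^HH\uR\neq0$. If $H\notin\cF$, then $\Phi^HH\uR\simeq *$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal P$ be the family of proper subgroups of $H$, and consider the cofiber sequence
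\[
(E\mathcal P_+\wedge X)^H\to X^H\to\Phi^HX.
\]
The cells of $E\mathcal P$ build the first term out of spectra $\Sigma^kX^K$ with $k\geq0$ and $K<H$. If these $X^K$ are connective, then so is the first term, and its image in $\pi_0^HX$ is the sum of the images of the proper transfers. Induction on $|H|$ proves (1).

It also follows that $\pi_0\Phi^HH\uR$ is the quotient of $R$ by the indices of the proper subgroups of $H$. If $H$ is a $p$-group with $p\in\Pi$, these indices lie in $pR\neq R$. If $H\notin\cF$, the Sylow $p$-subgroups for $p\in\Pi$ are all proper, and their indices generate the unit ideal. A ring spectrum with $\pi_0=0$ is contractible.
\end{proof}

\section{The periodicity lattices}\label{sec:periods}

In this section, we prove Theorem~\ref{thm:D}. The idea is that an invertible $H\uR$-module is concentrated in degree zero as soon as both it and its inverse are connective. Related statements appear in \cite{Ang} for invertible $G$-spectra and in \cite{Mil} for endotrivial complexes. The passage to cyclic subgroups and the rank computation follow \cite{KKLSX}.

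For $U\in RO(G)$ and a cyclic subgroup $C$, let $a_C$ be the sum of the character of $U$ over the generators of $C$. Averaging the character over any subgroup $H$ gives
\begin{equation}\label{eq:average}
|H|\cdot|U^H|=\sum_{C\leq H\text{ cyclic}}a_C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
If $U$ is a period and $C\in\cF$, then $\Phi^CH\uR$ is equivalent to its $|U^C|$-fold suspension. Its lowest nonzero homotopy group is $\pi_0$, so $|U^C|=0$.

Conversely, suppose that $|U^C|=0$ for all cyclic $C\in\cF$. By \eqref{eq:average} and induction, $a_C=0$ for these $C$, and hence $|U^H|=0$ for all $H\in\cF$. By Lemma~\ref{lem:geo}, both
\[
X=H\uR\wedge S^U\qquad\text{and}\qquad Y=H\uR\wedge S^{-U}
\]
are connective. For $K\leq G$, we have $\pi_n^KX=[\Sigma^nY,H\uR]_{H\uR}$, computed in $K$-spectra. By \ref{F1}, this vanishes for $n>0$ and equals $\Hom_K(\pi_0^eY,R)$ for $n=0$. The action on $\pi_0^eY\cong R$ is trivial by \ref{F4}, so $\res_e^K$ is bijective. Now \ref{F3} gives $X\simeq H\uR$.

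Thus $RO(G)/\Lambda_G(H\uR)$ is the image of $U\mapsto(|U^C|)_C$, with one integer coordinate for each conjugacy class of cyclic $C\in\cF$. The coordinate $|U^C|$ is the inner product with the permutation character of $G/C$. That character is nonzero at $g$ exactly when $g$ is conjugate into $C$, so these characters are linearly independent by triangularity. The image therefore has full rank.
\end{proof}

\section{The dimension condition}\label{sec:dimension}

In this section, we fix a prime $p$ and show that \eqref{eq:dim} has a solution exactly when $G$ satisfies the Sylow and normalizer conditions at $p$.

\subsection{Obstructions}

The first two paragraphs of the following proof are arguments from \cite{KKLSX}.

\begin{prop}\label{prop:obstruction}
If some $V\in RO(G)$ satisfies the dimension condition at $p$, then $G$ satisfies the Sylow and normalizer conditions at $p$.
\end{prop}

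\begin{proof}
Let $C$ be a cyclic $p$-subgroup with $|C|>2$, and let $Z\leq C$ have order $p$. The multiplicities of the faithful linear characters of $C$ in $V\otimes\mathbb C$ add up to $|V|-|V^Z|=2$. They are invariant under the group $\Gamma\leq\Aut(C)$ generated by inversion and the image of $N_G(C)$. Since $\Gamma$ permutes the faithful characters freely, $|\Gamma|$ divides $2$. This proves the normalizer condition.

If $p=2$, then $G$ has no subgroup $Q_8$. Indeed, the center $Z$ of $Q_8$ acts nontrivially on only one real irreducible representation, which has dimension $4$. So $4$ would divide $|V|-|V^Z|=2$.

Next let $A$ be an abelian $p$-subgroup of rank $r\geq2$. It has $s=1+p+\dots+p^{r-1}$ subgroups of order $p$. Formula \eqref{eq:average} for $V$ and cyclic $p$-groups gives $a_e=0$ and
\[
a_C=-2\varphi(|C|)-2\ \text{ if }|C|=p,\qquad a_C=-2\varphi(|C|)\ \text{ if }|C|>p,
\]
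where $\varphi$ is Euler's function. Therefore $|A|\cdot|V^A|=-2(|A|-1)-2s$, and $|A|$ divides $2(s-1)$. As $p$ divides $s-1$ exactly once, $|A|$ divides $2p$. Hence $A$ is a four-group.

Finally, let $A$ be a maximal abelian normal subgroup of a Sylow $p$-subgroup $P$. Then $C_P(A)=A$, so $P/A$ embeds in $\Aut(A)$. We may assume $P\neq A$. If $A$ is a four-group, then $P$ is nonabelian of order $8$, so $P\cong D_8$. If $A$ is cyclic, the normalizer condition gives $[P:A]=2$, $p=2$, and $|A|\geq4$, and any $y\in P\smallsetminus A$ inverts $A$. Then $y^2\in A$ has order at most $2$. If it had order $2$, then $y$ and an element of order $4$ in $A$ would generate $Q_8$. So $y^2=1$, and $P$ is dihedral.
\end{proof}

\begin{lem}\label{lem:two}
The Sylow condition at $2$ implies the normalizer condition at $2$.
\end{lem}

\begin{proof}
Let $C$ be a cyclic $2$-subgroup with $|C|>2$. Since $\Aut(C)$ is a $2$-group, $N_G(C)$ has the same image in it as a Sylow $2$-subgroup $S$ of $N_G(C)$. Either $S$ is cyclic, or it is dihedral and $C$ consists of rotations.
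\end{proof}

\subsection{Realization}

A group is \emph{$\mathbb R$-elementary} if it has the form $Q\ltimes C$, where $Q$ is a $q$-group for some prime $q$, the group $C$ is cyclic of order prime to $q$, and each element of $Q$ centralizes or inverts $C$. The real form of Brauer's induction theorem, due to Witt and Berman, says that in $RO(G)$ we can write
\[
1=\sum_H\Ind_H^GU_H,\qquad U_H\in RO(H),
\]
with $H$ running over the $\mathbb R$-elementary subgroups \cite[Section~12.6]{Ser77}. Multiplying this identity by a class function $\chi$, we see that $\chi$ lies in $RO(G)$ whenever $\chi|_H$ lies in $RO(H)$ for all such $H$.

The next proof evaluates a character at $p$-parts. For complex characters this is a standard device; see, for example, \cite[Theorem~4]{Sam}.

\begin{prop}\label{prop:realize}
If $G$ satisfies the Sylow and normalizer conditions at $p$, then there is $V_p\in RO(G)$ that satisfies the dimension condition at $p$ and restricts to zero on all subgroups of order prime to $p$.
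\end{prop}

\begin{proof}
Embed a Sylow $p$-subgroup $P$ in $SO(3)$, and let $W$ be the resulting representation. Elements of $P$ that are conjugate in $G$ have the same trace on $W$. Indeed, all involutions have trace $-1$. Two conjugate elements of order greater than $2$ generate the same subgroup of $P$, so they are equal or inverse by the normalizer condition. We may therefore define a class function on $G$ by
\[
\chi(g)=\operatorname{trace}(y\mid W)-3,
\]
where $y\in P$ is any conjugate of the $p$-part $g_p$ of $g$. It vanishes on elements of order prime to $p$. On $P$ it is the character of $W-3$, and a nontrivial rotation fixes exactly a line. So it remains to show that $\chi|_H\in RO(H)$ for each $\mathbb R$-elementary subgroup $H=Q\ltimes C$.

Let $L$ be a Sylow $p$-subgroup of $H$. After conjugating, assume $L\leq P$. If $p=q$, or if $p\neq q$ and $Q$ centralizes $L$, then there is a retraction $f\colon H\to L$. For $g\in H$, the element $g_p$ is conjugate in $H$ to an element of $L$, and hence to $f(g_p)=f(g)$. So $\chi|_H$ is the pullback of $W|_L-3$.

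Otherwise $p$ is odd, $L\leq C$, and $H$ has a dihedral quotient $C_2\ltimes L$ with kernel of order prime to $p$. Write $W|_L=1+\lambda$. Let $\rho$ be the two-dimensional representation of $C_2\ltimes L$ extending $\lambda$, and let $\sigma$ be the sign representation. The character of $\rho-1-\sigma$ agrees with $\chi$ on $L$ and vanishes on reflections. If $g\in H$ maps to $y\in L$, then $g_p=y$. If $g$ maps to a reflection, then $g_p=1$. So $\chi|_H$ is the pullback of $\rho-1-\sigma$.
\end{proof}

\section{Dualizing shifts and the local criterion}\label{sec:shifts}

In this section, we prove Theorems~\ref{thm:C} and~\ref{thm:A}. The geometric input is the following example from \cite{KKLSX}; see also \cite{HMZ}.

\begin{lem}\label{lem:sphere}
Let $P\leq SO(3)$ be finite, with standard representation $W$. Then $W-3\in\cS_P(R)$.
\end{lem}

\begin{proof}
For $K\leq P$, we have
\[
\pi_n^K(H\uR\wedge S^{3-W})=\widetilde H^{3-n}(S^W/K;R).
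\]
The quotient of the unit sphere $S(W)$ by $K$ is a closed connected oriented surface. Its first rational cohomology group is $H^1(S^2;\mathbb Q)^K=0$, so it is a sphere, and its suspension $S^W/K$ is $S^3$. The displayed group is thus $R$ for $n=0$ and zero otherwise.

A nontrivial element of $K$ fixes only a circle in $S^W$, so $K$ freely permutes the $3$-cells of an equivariant cell structure. The transfer is therefore onto on cochains of the top degree $3$. Hence $\tr_e^K\colon R\to R$ is onto, and so bijective. Apply \ref{F3} and \ref{F4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We must show that $V\in\cS_G(R)$ if and only if $V$ satisfies the dimension condition at all $p\in\Pi$.

Let $V\in\cS_G(R)$, and embed a cyclic group $C\in\cF$ in $SO(3)$. Both $V|_C$ and $W-3$ lie in $\cS_C(R)$, so their difference is a period. Theorem~\ref{thm:D} gives $|V^C|=|W^C|-3$, which is $0$ for $C=e$ and $-2$ otherwise.

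Conversely, assume the dimension conditions and put $X=H\uR\wedge S^{-V}$. By Proposition~\ref{prop:obstruction}, each $P\in\cF$ is cyclic or dihedral, and so embeds in $SO(3)$. By Theorem~\ref{thm:D}, $V|_P-(W-3)$ is a period. Hence $X|_P\simeq H\uR^*$ by Lemma~\ref{lem:sphere}.

Let $K\leq G$. The indices $[K:P]$ of the Sylow $p$-subgroups $P\leq K$, for $p\in\Pi$, generate the unit ideal of $R$. By \ref{F2}, $\pi_n^KX$ is the sum of the images of the maps $\tr_P^K$. Therefore $\pi_n^KX=0$ for $n\neq0$, and $\tr_e^K$ is onto in degree zero. The action on $\pi_0^eX$ is trivial by \ref{F4}, so the double coset formula gives
\[
\res_P^K\tr_e^K=[K:P]\,\tr_e^P.
\]
When $P$ is a Sylow $2$-subgroup of $K$, the right side is injective for either choice of $R$. Thus $\tr_e^K$ is bijective, and $X\simeq H\uR^*$ by \ref{F3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The conditions are necessary by Theorem~\ref{thm:C} and Proposition~\ref{prop:obstruction}. If $G$ is admissible, then by Proposition~\ref{prop:realize} the sum of the $V_p$ over the primes dividing $|G|$ satisfies the dimension condition at all primes. If $G$ satisfies the Sylow condition at $2$, then $V_2$ exists by Lemma~\ref{lem:two}. By Theorem~\ref{thm:C}, the required shifts are $\sum_pV_p$ and $1+V_2$.
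\end{proof}

\section{Reduction modulo the odd core}\label{sec:reduction}

By Theorem~\ref{thm:A}, it remains to list the admissible groups. Write $O(G)$ for the odd core, the largest normal subgroup of odd order. In this section, we deduce Theorem~\ref{thm:B} from the following statement, which is proved in Section~\ref{sec:counting}.

\begin{thm}\label{thm:core}
If $G$ is admissible, then $G/O(G)$ is a $2$-group, $A_4$, $S_4$, or $A_5$.
\end{thm}

\begin{lem}\label{lem:closed}
Subgroups and quotients of admissible groups are admissible.
\end{lem}

\begin{proof}
Only the normalizer condition for a quotient $G/N$ needs an argument, and by Lemma~\ref{lem:two} we may take $p$ odd. Let $L/N$ be a cyclic $p$-subgroup. A Sylow $p$-subgroup $P$ of $L$ is cyclic and maps onto $L/N$. The Frattini argument gives $N_G(L)\subseteq L\,N_G(P)$. Here $L$ acts trivially on $L/N$, and each element of $N_G(P)$ centralizes or inverts $P$.
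\end{proof}

Frobenius's theorem states that $G$ has a normal $p$-complement if $N_G(Q)/C_G(Q)$ is a $p$-group for every $p$-subgroup $Q$ \cite[Theorem~5.26]{Isa08}.

\begin{lem}\label{lem:frob}
Let $G$ be admissible, with Sylow $2$-subgroup $S$.
\begin{enumerate}
\item If an element of odd prime order $p$ is not conjugate to its inverse, then $G$ has a normal $p$-complement.
\item Every subgroup of odd order is cyclic.
\item If $S$ is cyclic, or if $G$ has a central involution, then $G=S\ltimes O(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The subgroups of order $p$ are all conjugate, so no nontrivial $p$-subgroup is inverted. By the normalizer condition, $N_G(Q)=C_G(Q)$ for every $p$-subgroup $Q$.

(2) In a group of odd order, no nonidentity element is conjugate to its inverse. By (1), such a subgroup has a normal $p$-complement for every $p$. It is therefore the direct product of its cyclic Sylow subgroups.

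(3) Among cyclic and dihedral $2$-groups, only the four-group has a nontrivial automorphism of odd order, and such an automorphism moves all three involutions. If $S$ is cyclic, $G$ contains no four-group. A central involution of $G$ lies in every four-group, since $G$ has no subgroup $C_2^3$. In either case Frobenius's theorem applies at $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, given Theorem~\ref{thm:core}]
Let $G=K\ltimes C_m$ be on the list. Its Sylow subgroups are conjugate to those of $K$ and $C_m$, so the Sylow conditions hold. The normalizer condition holds at $2$ by Lemma~\ref{lem:two}, and at the primes dividing $m$ by (3). At an odd prime $p$ dividing $|K|$, it suffices to check it modulo a normal subgroup of order prime to $p$. This reduces us to $C_{3^n}$, $D_{2\cdot3^n}$, and $A_5$. These lie in $SO(3)$, where conjugate rotations about the same axis are equal or inverse. So $G$ is admissible.

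Conversely, let $G$ be admissible. The group $O(G)$ is cyclic. Let $C_m$ be its largest subgroup of order prime to $|G/O(G)|$. This is a normal Hall subgroup of $G$, so $G=K\ltimes C_m$ for some $K$ by the Schur--Zassenhaus theorem. Condition (2) is clear, and (3) follows from the normalizer condition.

Put $Z=K\cap O(G)$. Then $K/Z\cong G/O(G)$, and every prime dividing $|Z|$ is odd and divides $|K/Z|$. If $K/Z$ is a $2$-group, then $Z=e$ and $K$ is cyclic or dihedral. Otherwise, let $K_0\leq K$ be the preimage of $A_4$ if $K/Z\cong S_4$, and let $K_0=K$ in the other two cases. By the normalizer condition, $K_0/Z$ acts on $Z$ through a $2$-group. Since $A_4$ and $A_5$ have no subgroup of index $2$, the group $Z$ is central in $K_0$.

Suppose that $K/Z\cong A_5$. If a prime $p$ divided $|Z|$, then $K$ would have a normal $p$-complement by Lemma~\ref{lem:frob}(1). So would $A_5$, which is false for $p=3,5$. Hence $K\cong A_5$.

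In the remaining cases $Z$ is a $3$-group. The preimage of the normal four-group of $K/Z$ is $E\times Z$ for a four-group $E$, which is then normal in $K$. If $P\cong C_{3^n}$ is a Sylow $3$-subgroup of $K$, we get $K_0=P\ltimes E\cong T_{3^n}$. If $K\neq K_0$, put $D=N_K(P)$. The Frattini argument gives $K=DE$, and $D\cap E=C_E(P)=e$. Thus $D$ has order $2\cdot3^n$ and maps onto $\Aut(E)$. Being nonabelian, $D$ is dihedral by the normalizer condition. Hence $K=D\ltimes E\cong O_{3^n}$.
\end{proof}

\section{Completion of the classification by counting}\label{sec:counting}

In this section, we prove Theorem~\ref{thm:core} by induction on $|G|$. Let $G$ be admissible, and assume the theorem for all smaller groups. We abbreviate $C_G$ and $N_G$ to $C$ and $N$.

\subsection{The simple case}

Suppose throughout this subsection that $G$ is nonabelian simple. By Lemma~\ref{lem:frob}, its Sylow $2$-subgroups are dihedral, and every element of odd prime order is conjugate to its inverse.

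All involutions of $G$ are conjugate, by Thompson's transfer argument, as follows. Let $T$ be a cyclic subgroup of index $2$ in a Sylow $2$-subgroup. By simplicity, $G$ acts on $G/T$ by even permutations. Since $[G:T]\equiv2\pmod4$, each involution has a fixed point, and so is conjugate to the involution of $T$.

In particular, each involution $t$ is central in a Sylow $2$-subgroup $S_t$ of $G$. Lemma~\ref{lem:frob} gives
\[
C(t)=S_t\ltimes B_t,
\]
where $B_t$ is cyclic of odd order $b$, and $b$ does not depend on $t$. Any subgroup of odd order that centralizes $t$ lies in $B_t$, so its order divides $b$.

\begin{lem}\label{lem:four}
No element of odd prime order centralizes a four-group.
\end{lem}

\begin{proof}
Suppose that $x$ has odd prime order and centralizes a four-group $E$. Let $M$ be a maximal subgroup of $G$ containing the proper subgroup $N(\gen x)$.

\smallskip\noindent\textbf{Step 1: $M/O(M)\cong S_4$.}
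For each involution $t\in E$, the group $\gen x$ is the only subgroup of its order in $C(t)$. Hence an element that conjugates $t$ to any involution of $E$ normalizes $\gen x$. So $M$ contains $C(t)$, and the three involutions of $E$ are conjugate in $M$. In a dihedral $2$-group, every four-group contains a central involution. Thus $M/O(M)$ is not a $2$-group, and by induction it is $A_4$, $S_4$, or $A_5$.

In these three groups, centralizers of involutions are $2$-groups. Therefore $x\in B_t\leq O(M)$. As $O(M)$ is cyclic, $M/O(M)$ acts on $\gen x$. The image of this action has order $2$, because $x$ is inverted in $N(\gen x)\leq M$. So $M/O(M)\cong S_4$. It follows that $S_t\cong D_8$. We have also shown that $b$ divides $|O(M)|$.

\smallskip\noindent\textbf{Step 2: some prime $q\geq5$ divides $|G|$ but not $|M|$.}
Let $P$ be a Sylow $3$-subgroup of $M$. Its order does not divide $|O(M)|$, so it does not divide $b$. Hence $C(P)$ has odd order, and is cyclic. By the normalizer condition $P$ centralizes $x$, so $C(P)\leq C(x)\leq M$. Since Sylow $3$-subgroups of $G$ are abelian, $P$ is one of them.

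If a prime $p\geq5$ divides $|M|$, then $O(M)$ has a unique subgroup of order $p$. Its normalizer contains a Sylow $p$-subgroup of $G$, and equals $M$ by maximality. Finally, $S_t\leq M$. So $[G:M]$ is prime to $|M|$, and any prime $q$ dividing $[G:M]$ will do.

\smallskip\noindent\textbf{Step 3: the count.}
Let $Q$ be a Sylow $q$-subgroup of $G$. Since $q\nmid b$, the group $C(Q)$ also has odd order and is cyclic. Let $X_2$, $X_3$, and $X_q$ be the sets of elements of $G$ whose orders are divisible by $2$, by $|P|$, and by $|Q|$, respectively. Elements of $X_3$ are conjugate into $C(P)$, whose order is prime to $2q$. Elements of $X_q$ are conjugate into $C(Q)$. So the three sets are disjoint.

There are $[G:C(t)]$ involutions $t$. For each one, $\frac38|C(t)|$ elements $g\in C(t)$ map to nontrivial rotations in $C(t)/B_t\cong D_8$. For such $g$, the involution of $\gen g$ lies in $tB_t$, so it equals $t$. Hence $|X_2|\geq\frac38|G|$.

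By the normalizer condition, $Q$ has at least $\frac12[G:C(Q)]$ conjugates. For each conjugate $Q'$, the cyclic group $C(Q')$ has $(1-\frac1q)|C(Q)|$ elements whose $q$-part generates $Q'$. Hence
\[
|X_q|\geq\tfrac12\bigl(1-\tfrac1q\bigr)|G|\geq\tfrac25|G|.
\]
The same count for $P$ gives $|X_3|\geq\frac13|G|$. This is impossible, because $\frac38+\frac25+\frac13>1$.
\end{proof}

\begin{lem}\label{lem:partition}
Each subgroup of prime order lies in a unique maximal cyclic subgroup $A$, and $[N(A):A]=2$.
\end{lem}

\begin{proof}
First consider $\gen t$ for an involution $t$. Choose a cyclic subgroup $T$ of index $2$ in $S_t$ containing $t$. Each $u\in S_t\smallsetminus T$ is an involution, and $\gen{t,u}$ is a four-group. By Lemma~\ref{lem:four} and the normalizer condition, $u$ inverts $B_t$. Consequently $T$ centralizes $B_t$. Thus $A=T\times B_t$ is cyclic of index $2$ in $C(t)$, and $C(t)\smallsetminus A$ consists of involutions. Every cyclic subgroup containing $t$ therefore lies in $A$, and $N(A)=C(t)$.

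Now let $x$ have odd prime order. It suffices to show that $A=C(x)$ is cyclic, since then $N(A)=N(\gen x)$, which contains $C(x)$ with index $2$. If $|C(x)|$ is odd, this is Lemma~\ref{lem:frob}(2). Otherwise $x\in B_t$ for some involution $t$, and $T\times B_t\leq C(x)$. We show that equality holds.

By Lemma~\ref{lem:four}, a Sylow $2$-subgroup of $C(x)$ is cyclic, so it has order at most $|T|$. By Lemma~\ref{lem:frob}, $C(x)$ has a cyclic normal $2$-complement $D$. The group $S_t$ normalizes $\gen x$, and hence $D$. A four-group in $S_t$ acts on each Sylow subgroup of $D$ through $\{\pm1\}$, so each of these Sylow subgroups centralizes an involution. Hence $|D|$ divides $b$, and $|C(x)|\leq|T|\,b$.
\end{proof}

\begin{prop}\label{prop:simple}
The group $G$ is isomorphic to $A_5$.
\end{prop}

\begin{proof}
Let $n_1,\dots,n_k$ be the orders of the maximal cyclic subgroups, one for each conjugacy class. Subgroups of the same prime order are conjugate, so the $n_i$ are pairwise coprime by Lemma~\ref{lem:partition}. By the same lemma, distinct maximal cyclic subgroups meet trivially, and the $i$th class has $|G|/(2n_i)$ members. Counting nonidentity elements gives
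\[
2-\frac2{|G|}=\sum_{i=1}^k\Bigl(1-\frac1{n_i}\Bigr).
\]
Each summand is at least $\frac12$ and less than $1-\frac1{|G|}$. So $k=3$, and
\[
\frac1{n_1}+\frac1{n_2}+\frac1{n_3}=1+\frac2{|G|}.
\]
The only three pairwise coprime integers greater than $1$ whose reciprocals add up to more than $1$ are $2$, $3$, and $5$. Hence $|G|=60$ and $|C(t)|=4$. Each of the $15$ involutions lies in exactly one Sylow $2$-subgroup, so there are five such subgroups. Acting on them embeds $G$ in $S_5$ with index $2$.
\end{proof}

\subsection{Completion of the induction}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{lem:closed} and induction, we may assume that $O(G)=e$ and $G\neq e$. Let $L$ be a minimal normal subgroup. It has even order and is a direct product of isomorphic simple groups. By Lemma~\ref{lem:frob}, a nonabelian factor contains a four-group. Since $G$ has no subgroup $C_2^3$, the group $L$ has order $2$, is a four-group, or is nonabelian simple.

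If $|L|=2$, then $G$ is a $2$-group by Lemma~\ref{lem:frob}(3).

If $L$ is a four-group, then $O(C(L))\leq O(G)=e$, so $C(L)$ is a $2$-group by the same lemma. A four-group is its own centralizer in a dihedral $2$-group. Hence $C(L)=L$, and $G/L$ embeds in $\Aut(L)\cong S_3$. If $G$ is not a $2$-group, let $P$ be a Sylow $3$-subgroup. Then $PL$ is normal and $C_L(P)=e$, so the Frattini argument gives $G=N(P)\ltimes L$. Thus $G$ is $A_4$ or $S_4$.

If $L$ is nonabelian simple, then $L\cong A_5$, by Proposition~\ref{prop:simple} when $L=G$ and by induction otherwise. An involution in $C(L)$ would give a subgroup $C_2^3$, so $C(L)\leq O(G)=e$. Therefore $A_5\leq G\leq\Aut(A_5)\cong S_5$. In $S_5$, a $5$-cycle is conjugate to its square, which violates the normalizer condition. So $G\cong A_5$.
\end{proof}

This also finishes the proof of Theorem~\ref{thm:B}.

\end{document}
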